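\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,right=.8in,left=.8in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\newcommand{\headder}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Dev}{\mathcal{C}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\title{Selfish Learning at Full Capacity in Strategic Queuing Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the strategic queuing model of Gaitonde and Tardos, routers compete for servers that favor older packets, and unserved packets carry over to later rounds. No-regret learning guarantees stability only with twice the capacity that a central scheduler needs. Patient equilibria need a factor of $e/(e-1)$, but come with no way to learn them. The known learning algorithms that remove the factor are cooperative, and rely on shared randomness and identifiers or on servers that accept bids.

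We show that selfish learning needs no extra capacity, with the servers and the feedback unchanged. We give a single parameter-free rule, built from sampling, timeouts and random waiting, in which a queue uses only her own age and her own successes. It makes every centrally feasible system strongly stable, with queue lengths polynomial in the parameters. Queues that deviate from it cannot destabilize the others unless they destabilize themselves. In every system, including overloaded ones, the rule attains the optimal fair vector of long-run aging rates, and it is an equilibrium for these rates against arbitrary history-dependent deviations, even by coalitions. No-regret learning cannot give such a guarantee: we exhibit a feasible system in which \emph{every} profile of no-regret strategies is unstable.
\end{abstract}

\section{Introduction}
This paper asks how much capacity a queuing system must lose when its routers are selfish and have to learn where to send their packets. In the standard model for this question, we show that with a suitable way of learning it loses none.

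For repeated games with independent rounds, the no-regret property is an accepted description of selfish learning, and many price of anarchy bounds extend to it \cite{BHLR,Rough}. Gaitonde and Tardos \cite{GT20} began the study of such bounds when one round affects the next. In their model, queues send packets to servers of unknown quality, each server tries to clear the oldest packet it receives, and all other packets go back to their queues. They proved that no-regret learners keep the system stable if a central scheduler could handle twice the traffic, and that the factor $2$ is tight. Their guarantee requires learning parameters matched to the instance, and they asked whether this could be avoided.

Later work traced the factor $2$ to myopia. Suppose each queue fixes a distribution over servers so as to minimize her long-run \emph{aging rate}, the linear rate at which her oldest packet grows older. Then a factor of $e/(e-1)$ suffices in every equilibrium \cite{GT21}. This result does not say how such play could be learned. Sentenac, Boursier and Perchet \cite{SBP} showed that policy regret, the obvious patient form of regret, still needs the factor $2$, and argued that doing better calls for cooperation and synchronization. They gave a cooperative algorithm with factor $1$ that uses identifiers and shared randomness. Freund, Lykouris and Weng \cite{FLW} gave another, which uses a common clock, a known bound on the slack, and servers that select the highest bid. These results leave open whether selfish queues, each learning alone, can get below $2$ at all.

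\headder{Our Results.}
We introduce the \emph{timeout rule}. A queue samples the servers and stays with the one that works best for her. She leaves it after a long run of failures and then avoids it for a while. Before sampling she waits a random time, and occasionally she starts over. Every time scale is a fixed power of the age of her own oldest packet. She needs no identifier, shared randomness or common schedule, and knows nothing about the number of queues, the rates or the slack. We prove the following.
\begin{enumerate}
\item \emph{Full capacity.} If all queues follow the rule, every centrally feasible system is strongly stable. At all times, expected queue lengths are polynomial in the size of the system, the inverse slack and the inverse of the smallest arrival rate (Theorem \ref{thm:stable}).
\item \emph{Protection.} If any set of queues behaves arbitrarily but keeps its own members strongly stable, a feasible system remains strongly stable (Theorem \ref{thm:stable}).
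\item \emph{Optimality and equilibrium.} In every system, feasible or not, the aging rates converge almost surely to the min-max fair rates of an optimal central scheduler. No queue can lower her aging rate by any other strategy, and no coalition can lower the rates of all its members (Theorem \ref{thm:equilibrium}).
\item \emph{Regret is the obstacle.} There is a feasible system in which every profile of no-regret strategies has linearly growing queues, even with shared randomness and known parameters (Theorem \ref{thm:regret}).
\end{enumerate}
So when queues may use history-dependent strategies, the game with the costs of \cite{GT21} has price of stability $1$, and one rule is an optimal equilibrium of all instances at once. We make no claim about the other equilibria of this game.

\headder{Our Techniques.}
In the tight example of \cite{GT20}, all queues crowd one fast server. Priority passes among them so quickly that each receives a share slightly better than an idle slow server. The timeout rule prevents this kind of sharing. After a random wait, a queue is very likely to be either clearly older or clearly younger than each competitor, so every conflict has one winner, and the loser times out. Since she avoids that server for a while, the resulting chain of displacements ends, as in deferred acceptance, and it ends at the best unused server. Each restart is therefore one step of a local search for the best \emph{set} of servers. This holds however the priorities change along the way.

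We conclude that any $k$ queues that follow the rule and are well ahead of the rest in age obtain almost the whole capacity of the $k$ fastest servers, whatever the younger queues do. Stability follows by applying this fact to every level set of the ages. The equilibrium property follows by comparing these level sets with those of the fair rates, using submodularity.

\headder{Further Related Work.}
The model goes back to the queuing bandits of Krishnasamy et al.\ \cite{KSJS}. The closest results to ours are \cite{SBP,FLW}. The algorithm of \cite{SBP} converges, in feasible systems, to a correlated equilibrium of the patient game; its queue bound is exponential in the number of servers. The algorithm of \cite{FLW} has polynomial bounds and also handles service rates that depend on the queue, which we do not treat. Its authors list synchronization, known slack, bidding and the absence of selfish behavior among their assumptions. We remove all four in the model of \cite{GT20}. No-regret guarantees have been extended to networks \cite{FHL} and to servers with small buffers \cite{Abel,PT}.

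Several of our ingredients are borrowed. Treating a run of failures as a lost conflict appears in \cite{FLW}. Not returning to a server after a rejection is the idea of deferred acceptance \cite{GS}, and random delays with conflict avoidance are used for bandit matching with fixed priorities in \cite{LRMJ}. Occasional restarts are in the spirit of trial-and-error learning \cite{Young}. Giving the fastest servers to the most backlogged queues is the principle of MaxWeight \cite{TE}, and the decomposition of a quadratic potential by age levels is from \cite{GT20}. The fair rates come from a lexicographically optimal polymatroid base \cite{Fuj}; a similar recursion computes aging rates in \cite{GT21}. We also use standard drift \cite{Hajek} and fluid limit \cite{Dai} arguments, which we give in full.

\section{Preliminaries}

\headder{Notation.}
For a vector $\mathbf{x}$ and a set $S$, let $x(S)=\sum_{i\in S}x_i$. The distribution $\text{Geom}(\lambda)$ is supported on $\{1,2,\ldots\}$ and has mean $1/\lambda$.

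\headder{Queuing Model.}
There are $n$ queues with arrival rates $1>\lambda_1\geq\ldots\geq\lambda_n>0$ and $m$ servers with service rates $1\geq\mu_1\geq\ldots\geq\mu_m\geq0$. The system starts empty. In each step $t=0,1,\ldots$:
\begin{enumerate}
\item Queue $i$ receives a packet with timestamp $t$ with probability $\lambda_i$, independently.
\item Each nonempty queue sends her oldest packet to one server, or sends nothing.
\item Each server selects the oldest packet it received, with ties broken arbitrarily. Server $j$ is then \emph{up} with probability $\mu_j$, independently, and if so it clears the selected packet.
\item Uncleared packets return to their queues. A queue observes only whether her own packet cleared.
\end{enumerate}
This is the model of \cite{GT20}, with the option to stay silent made explicit, as in \cite{FLW}. Silence is the same as using a known server of rate $0$. It affects neither the feasibility condition below nor the tight example for the factor $2$.

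Let $\tau^i_t$ be the timestamp of the first packet of queue $i$ not cleared before step $t$; it may lie in the future. Her \emph{age} is $T^i_t=\max\{0,t-\tau^i_t\}$, and her length $Q^i_t$ at the start of the step is at most $T^i_t$. Following \cite{GT20}, we defer decisions: when queue $i$ clears a packet, $\tau^i$ advances by a \emph{gap} with law $\text{Geom}(\lambda_i)$. If her strategy depends only on her ages and feedback, this gap is independent of the past.

Let $x^i_t=\mu_j$ if server $j$ selects the packet of queue $i$ at step $t$, and $x^i_t=0$ if no server does. Put $f(k)=\mu_1+\cdots+\mu_k$, with $\mu_j=0$ for $j>m$. Then $x_t(S)\leq f(|S|)$ for every set $S$ of queues. The packets of queue $i$ cleared before step $t$ are those that arrived before step $t-T^i_t$. The strong laws for the arrivals and for bounded martingale differences thus give, under any policy,
\begin{equation}\label{eq:lln}
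\lambda_i(t-T^i_t)=\sum_{t'<t}x^i_{t'}+o(t)\qquad\text{almost surely.}
\end{equation}

\begin{defn}
The system is \textbf{strongly stable} if $\sup_t\E[(T^i_t)^p]<\infty$ for every $i$ and every $p\geq1$. The \textbf{aging rate} of queue $i$ is $R_i=\limsup_{t\to\infty}T^i_t/t$.
\end{defn}

\begin{thm}[Theorem 2.1 of \cite{GT20}]
Some centralized policy is strongly stable if and only if the \textbf{slack}
\[
\epsilon=\min_{1\leq k\leq n}\bigl(f(k)-\lambda([k])\bigr)
\]
is positive. Such a system is called \textbf{feasible}.
\end{thm}

\headder{Fair Aging Rates.}
We also need a benchmark for overloaded systems. Set $k_0=0$. While $k_{b-1}<n$, let $k_b$ be the largest $k\in(k_{b-1},n]$ minimizing
\[
\frac{f(k)-f(k_{b-1})}{\lambda([k])-\lambda([k_{b-1}])},
\]
and let $\sigma_b$ be the minimum. For $k_{b-1}<i\leq k_b$, define the \textbf{fair rate} $r^*_i=\max\{0,1-\sigma_b\}$ and put $x^*_i=\lambda_i(1-r^*_i)$. In a feasible system all fair rates are $0$. The next lemma is proved in the Appendix.

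\begin{lem}\label{lem:fair}
For every $S$ we have $x^*(S)\leq f(|S|)$. If $V=\{i:r^*_i>h\}$ with $h\geq0$, then $x^*(V)=f(|V|)$, and under any policy $\sum_{i\in V}\lambda_iR_i\geq\sum_{i\in V}\lambda_ir^*_i$ almost surely.
\end{lem}

Thus even a central scheduler cannot make $\sum_i\lambda_iR_i$ smaller than $\sum_i\lambda_ir^*_i$. Nor can it bring one queue below her fair rate without pushing another queue, whose fair rate is at least as large, above hers.

\headder{The Need to Go Beyond Regret.}
The \emph{regret} of a queue over the first $N$ steps is defined as in \cite{GT20}. For each server, count the steps of the realized path in which she would have cleared a packet by sending there. Her regret is the largest of these counts minus the number of packets she did clear. The lower bound of \cite{GT20} constructs one unstable no-regret profile, which leaves room for better no-regret algorithms to reach full capacity. There are none.

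\begin{thm}\label{thm:regret}
There is a feasible system with two queues and two servers with the following property. Suppose each queue acts on her own past ages and feedback and on private or shared randomness, and has expected regret at most $o(N)$ over the first $N$ steps. Then $\E[Q^1_N+Q^2_N]=\Omega(N)$.
\end{thm}

The restriction on information is the one in Assumption 3.2 of \cite{GT20}. To be efficient without regret, the older queue must be at the fast server in almost every step, and the queues cannot tell who is older that reliably. The proof is in the Appendix.

\section{Learning with Timeouts in Queuing Systems}

\begin{defn}[Timeout rule]
A queue is in one of four modes, initially \textsc{Wait}. In each step she computes the \emph{scale} $s=\lceil(T+2)^{1/12}\rceil$ from her current age $T$. With probability $s^{-11}$ she has a \emph{reset}, which puts her in \textsc{Wait}. Next, independently and with probability $s^{-9}$, she has a \emph{tick}. A tick moves her from \textsc{Wait} to \textsc{Search} and is ignored in other modes. She then acts as follows.
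\begin{itemize}
\item \textsc{Wait}: Send nothing.
\item \textsc{Search}: Let $s_0$ be the scale at the start of the search. Perform $s_0^3$ rounds, each of $m+1$ steps: send once to every server in a fixed order, then stay silent for one step. At the end, a server is \emph{eligible} if it cleared at least $s_0^2$ of her packets in this search and she has not timed out on it during the last $s^{10}$ steps. Move to \textsc{Hold} at an eligible server with the most successes, or to \textsc{Rest} if none is eligible.
\item \textsc{Hold}: Send to the chosen server. If the current stay ends in at least $s^3$ consecutive failures, \emph{time out} and move to \textsc{Wait}.
\item \textsc{Rest}: Send nothing.
\end{itemize}
An attempt to send from an empty queue counts as a failure.
\end{defn}

We call a queue who uses this rule a \emph{follower}, and write $\Dev$ for the set of all other queues, the \emph{deviators}. Deviators may use any strategies and may act jointly. They may know the parameters, the entire past of the system and their own future arrivals. They do not know future coin flips or the unrevealed gaps of followers. Let $\mathcal{F}_t$ contain all of this information at the start of step $t$. Let $D_t=\max_{i\in\Dev}T^i_t$, where a maximum over the empty set is $0$.

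\subsection*{Stability and Equilibrium of the Timeout Rule}

\begin{thm}\label{thm:stable}
There is an absolute constant $c$ such that the following holds in every feasible system, with $P=(2nm/(\epsilon\lambda_n))^c$. For every set of deviators, every $t\geq0$ and every $B\geq P$,
\begin{equation}\label{eq:tail}
\Pr\Bigl(\max_iT^i_t>B\Bigr)\leq\exp(-B^{1/30})+\sum_{\ell=0}^t\Pr\Bigl(D_{t-\ell}>\frac{B+\ell}{P}\Bigr).
\end{equation}
In particular, if all queues follow the rule, the system is strongly stable and $\sup_t\E[\max_iT^i_t]=O(P)$. More generally, it is strongly stable whenever $\sup_t\E[D_t^p]<\infty$ for all $p\geq1$.
\end{thm}

\begin{thm}\label{thm:equilibrium}
Consider any system, feasible or not, and let $\rho=\max_{i\in\Dev}R_i$. Almost surely:
\begin{enumerate}
\item If there are no deviators, then $T^i_t/t\to r^*_i$ for every $i$.
\item Every queue has $R_i\leq\max\{r^*_i,\rho\}$.
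\item $\rho\geq\max_{i\in\Dev}r^*_i$.
\end{enumerate}
In particular, a lone deviator $i$ has $R_i\geq r^*_i$, and every deviating coalition has a member $i$ with $R_i\geq r^*_i$.
\end{thm}

Both theorems rest on one lemma. Write $W(A)=\lceil A^{23/24}\rceil$.

\begin{lem}[Old followers use the best servers]\label{lem:key}
There is an absolute constant $c_0$ such that the following holds. Let $K\geq1$, $\Gamma=2nmK/\lambda_n$, $A\geq\Gamma^{c_0}$ and $W=W(A)$. Let $S$ be a nonempty set of followers, and suppose that at time $t$,
\begin{equation}\label{eq:separated}
A/K\leq T^i_t\leq A\quad\text{and}\quad T^i_t-T^{i'}_t\geq A/K\qquad\text{for all }i\in S,\ i'\notin S.
\end{equation}
Then, whatever the modes and memories of the queues at time $t$,
\[
\E\biggl[\sum_{t'=t}^{t+W-1}\bigl(f(|S|)-x_{t'}(S)\bigr)\Bigm|\mathcal{F}_t\biggr]\leq A^{-1/36}\,W.
\]
\end{lem}

\begin{proof}
Number the steps of the window from $0$. Put $k=|S|$ and $u=A^{1/12}$, so that $W=\lceil u^{23/2}\rceil$. In this proof $\tO(\cdot)$ hides a factor $(\Gamma\log u)^{O(1)}$ with absolute constants. By taking $c_0$ large, we may therefore assume each of finitely many inequalities $\tO(u^{\beta})<u^{\beta'}$ with $\beta<\beta'$. Resets, ticks, searches and timeouts always refer to queues in $S$. A \emph{holder} of server $j$ is a queue of $S$ who is in \textsc{Hold} at $j$ after the resets of the current step.

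\headder{Summary of the Main Ideas:}
We define a good event and argue deterministically on it. Once every queue has been reset, each server has at most one holder except just after a search, and a timeout never leaves a server without a holder. After each further reset the queues settle quickly. The net effect is that the server of the reset queue is released and a nearly best free server is taken. Repeating this drives the total rate of the held servers to $f(k)$.

\headder{Organizing Randomness.}
Set
\begin{gather*}
s_-=\lceil(A/2K)^{1/12}\rceil,\qquad s_+=\lceil(2A+2)^{1/12}\rceil,\qquad L=\lceil\ln(nWu)\rceil,\qquad g=\lceil L/\lambda_n\rceil,\\
a=(m+2)s_+^3,\qquad\Delta=ag,\qquad\eta=1/(2s_+).
\end{gather*}
Then $u/2K\leq s_-\leq s_+\leq3u$, $g=\tO(1)$, and $a,\Delta=\tO(u^3)$. The \emph{least useful} queue at a step is determined by the modes before that step's resets. It is a queue of $S$ that is not in \textsc{Hold} if there is one, and otherwise a queue holding a slowest held server; ties are broken by index. The good event consists of the following statements about the window.
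\begin{enumerate}
\item[(E1)] The next $W$ gaps of every queue in $S$ are at most $g$.
\item[(E2)] For each server $j$, each $N\in[s_-^3,s_+^3]$ and each sequence of $N$ steps spaced $m+1$ apart, the fraction of these steps in which $j$ is up is within $\eta$ of $\mu_j$. If $\mu_j\geq\eta$, then every $s_-^3$ consecutive steps include two adjacent steps in which $j$ is up.
\item[(E3)] Any two ticks are more than $a$ steps apart. Any two resets are more than $3s_+^{10}$ steps apart. There are $\tO(\sqrt u)$ resets in total.
\item[(E4)] Each queue of $S$ has a tick in every $Ls_+^9$ consecutive steps and a reset in every $Ls_+^{11}$ consecutive steps. Every $Ls_+^{11}$ consecutive steps also include one in which the least useful queue of that step is reset.
\item[(E5)] When a queue of $S$ starts a search, her timestamp differs by more than $\Delta$ from that of every holder.
\end{enumerate}
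On (E1), timestamps in $S$ advance by at most $Wg<A/2K$, while no timestamp ever decreases. Hence, throughout the window, every queue of $S$ is nonempty, is strictly older than every queue outside $S$, and has scale in $[s_-,s_+]$. In particular, queues outside $S$ never block a queue of $S$.

\begin{claim}\label{cl:good}
The good event fails with probability $\tO(u^{-1/2})$.
\end{claim}
\begin{proof}
(E1) fails with probability at most $nWe^{-\lambda_ng}\leq1/u$. For (E2), Hoeffding's inequality, disjoint pairs of steps and a union bound give failure probability at most
\[
2mWs_+^3e^{-2\eta^2s_-^3}+mW(1-\eta^2)^{\lfloor s_-^3/2\rfloor}\leq1/u,
\]
because $\eta^2s_-^3\geq u/\Gamma^{O(1)}$.

Generate the resets and ticks by comparing independent uniform variables with $s^{-11}$ and $s^{-9}$. On (E1), they are then bounded above and below by the Bernoulli sequences obtained with $s_-$ and $s_+$ in place of $s$. For the upper sequences, the expected numbers of close pairs of ticks and of resets are at most
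\[
n^2W(a+1)s_-^{-18}=\tO(u^{-7/2})\qquad\text{and}\qquad n^2W(3s_+^{10}+1)s_-^{-22}=\tO(u^{-1/2}).
\]
The number of resets in the upper sequences is binomial with mean $\Omega(\sqrt u)$ and $\tO(\sqrt u)$, so a Chernoff bound completes (E3). Using the lower sequences, each of the three parts of (E4) fails with probability at most $nWe^{-L}\leq1/u$. For the third part, note that the least useful queue is determined before the step's variables are drawn.

For (E5), stop the process when a gap larger than $g$ is first revealed in $S$. Call $(i,t)$ \emph{risky} if, after the resets of step $t$, queue $i\in S$ is waiting and some holder has timestamp within $\Delta$ of $\tau^i_t$. Divide the waiting steps of $i$ into \emph{waiting periods}, each ended by a tick. During one period $\tau^i$ is constant.

Fix another queue $q\in S$ and a value of $\tau^q$. The steps at which $\tau^q$ has this value form an interval, and only its last step can be a success for $q$. Two stays of $q$ in \textsc{Hold} are separated by a search containing a success, so the interval meets at most one stay. By the timeout condition, it contains at most $s_+^3$ steps of that stay. Therefore each waiting period contains at most $n(2\Delta+1)s_+^3=\tO(u^6)$ risky steps.

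The expected number of waiting periods is at most $n+nWs_-^{-9}=\tO(u^{5/2})$. A risky step starts a search with conditional probability at most $s_-^{-9}$. So the expected number of violations of (E5) before the stop is $\tO(u^{6+5/2-9})=\tO(u^{-1/2})$.
\end{proof}

From now on, assume the good event. Let $t_0$ be the first step by which every queue of $S$ has been reset. By (E4), $t_0=\tO(u^{11})$. From step $t_0$ on, every search in progress and every stay in \textsc{Hold} comes from a search started inside the window. A server held at such a step cleared at least a fraction $1/s_+=2\eta$ of the attempts in that search, so by (E2) its rate is at least $\eta$.

The $a$ steps beginning with the start of a search are its \emph{active interval}. These intervals are disjoint by (E3), and a search ends at least $s_+^3$ steps before its interval does. A step $t\geq t_0$ is \emph{calm} if it lies in no active interval and no queue of $S$ is waiting. At a calm step, every queue of $S$ is holding or resting.

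\headder{Resolving Conflicts.}
\begin{claim}\label{cl:one}
At a calm step, each server has at most one holder.
\end{claim}
\begin{proof}
Suppose $q$ and $q'$ both hold $j$ at a calm step $t$. Let $q'$ be the one whose last search started later, at step $t'$. Then $t\geq t'+a$, and $q$ holds $j$ throughout $[t',t]$. By (E5), their timestamps at $t'$ differ by more than $\Delta$. Each advances by at most $ag=\Delta$ in the active interval, so the same queue is strictly older throughout that interval.

If $q$ is older, every attempt of $q'$ at $j$ during her search fails, and $j$ is not eligible. If $q'$ is older, then $q$ fails in each of the last $s_+^3$ steps of the interval and times out before step $t$. Both cases are contradictions.
\end{proof}

\begin{claim}\label{cl:timeout}
Suppose $q$ times out on $j$ at the end of step $t\geq t_0+s_-^3$. Then another holder $q'$ of $j$ cleared a packet at some step $t'\in(t-s_-^3,t]$. Unless she is reset, $q'$ holds $j$ through step $t+1$.
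\end{claim}
\begin{proof}
Queue $q$ held $j$ and failed in each of the last $s_-^3$ steps. By (E2), $j$ was up in two adjacent ones. A search never visits $j$ in adjacent steps, and two different searches never run in adjacent steps. So in one of these two steps, the only queues of $S$ that sent to $j$ were holders. One of them cleared a packet, and it was not $q$. By the end of step $t$ that holder has had fewer than $s_-^3$ consecutive failures, so she has not timed out.
\end{proof}

\headder{Settling after a Reset.}
The resets at steps $t_0$ and later divide the rest of the window into \emph{phases}, each beginning with one reset. By (E3), every phase but the last is longer than $3s_+^{10}$ steps.

\begin{claim}\label{cl:settle}
After the first $s_-^{10}$ steps of a phase, all of its steps are calm and contain no timeout.
\end{claim}
\begin{proof}
Let the phase begin at $t_1$, and assume it is longer than $s_-^{10}$ steps. In $[t_1,t_1+s_-^{10})$, a queue times out on a given server at most once, since that server is then ineligible for her. So at most $n+nm$ waiting periods and at most $n+nm+1$ active intervals meet this interval. By (E4), together they cover $\tO(u^9)<s_-^{10}-s_-^3$ steps. Hence some step of $[t_1+s_-^3,t_1+s_-^{10})$ is calm.

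From that step on, only a timeout can change a mode within the phase. Suppose the first one occurs at the end of step $t$, so that $t$ is calm. The step $t'$ of Claim \ref{cl:timeout} comes after $t_1$. Thus $q'$ has not been reset since, and the server has two holders at step $t$. This contradicts Claim \ref{cl:one}.
\end{proof}

\headder{Effect of One Reset.}
Let $\delta=1/s_-+2\eta=\tO(1/u)$. Consider a phase that begins at $t_1>t_0$ and is longer than $s_-^{10}$ steps. Let $H$ be the set of servers held at the calm step $t_1-1$. Let $H^-$ be $H$ without the server of the reset queue, if she held one. Let $H^+$ be the set held once the new phase has settled. Finally, let $\beta$ be the largest rate of a server outside $H^-$, or $0$ if there is none.

\begin{claim}\label{cl:improve}
$\mu(H^+)\geq\mu(H^-)+\beta-\delta$.
\end{claim}
\begin{proof}
By Claim \ref{cl:settle}, the $2s_+^{10}$ steps before $t_1$ are calm and contain no timeout. We first show that a server held at some step of the phase stays held for the rest of it. If a holder times out, Claim \ref{cl:timeout} gives a recent step $t'$ at which her server had two holders. By Claim \ref{cl:one}, $t'\geq t_1$. So the other holder is not reset after $t'$ in this phase, and she keeps the server in the next step. In particular $H^-\subseteq H^+$.

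The claim follows if $\beta\leq\delta$, or if $H^+\setminus H^-$ contains a server of rate at least $\beta-\delta$. Suppose neither holds, and let $j^*\notin H^-$ have rate $\beta$. Then $j^*$ is never held in this phase. So nobody has timed out on it recently enough to make it ineligible, and a searching queue succeeds there whenever it is up.

By (E2), every search in the phase has success fraction at least $\beta-\eta\geq1/s_-$ at $j^*$, so $j^*$ is eligible. The search therefore ends in \textsc{Hold}, at a server with success fraction at least $\beta-\eta$ and hence rate at least $\beta-2\eta\geq\beta-\delta$. This server lies in $H^+$, and so by our supposition in $H^-$.

Thus no queue moves to \textsc{Rest} in this phase, and $H^+=H^-$. But then the $|H^-|$ holders at step $t_1$ and the reset queue all end up holding servers in $H^-$. This contradicts Claim \ref{cl:one}.
\end{proof}

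\headder{Convergence to the Best Servers.}
Let $d=f(k)-\mu(H)$ and $d^+=f(k)-\mu(H^+)$, both in $[0,n]$. The released server lies outside $H^-$, so Claim \ref{cl:improve} always gives $d^+\leq d+\delta$.

Now suppose the reset queue is the least useful one. If $|H|<k$, she was resting and $H^-=H$. Each of the $k$ fastest servers that is missing from $H$ has rate at most $\beta$, so $d\leq k\beta$. If $|H|=k$, she releases a slowest server of $H$, of rate $\mu'\leq\beta$. Pairing the fastest servers missing from $H$ with the servers of $H$ that replace them gives $d\leq k(\beta-\mu')$. In both cases Claim \ref{cl:improve} yields
\[
d^+\leq(1-1/n)\,d+\delta.
\]
By (E4), there are $n\lceil\ln u\rceil$ such resets in the $\tO(u^{11})$ steps after $t_0$. By (E3), the window has $\tO(\sqrt u)$ resets in all. So in every later phase, once it has settled,
\[
d\leq n/u+\tO(\sqrt u)\,\delta=\tO(u^{-1/2}).
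\]
At those steps $f(k)-x_t(S)=d$. The remaining steps are the first $\tO(u^{11})$ of the window and the first $s_-^{10}$ of each of $\tO(\sqrt u)$ phases, and each contributes at most $n$. The sum in the lemma is therefore $\tO(Wu^{-1/2})$ on the good event. It is always at most $nW$, so by Claim \ref{cl:good} its expectation is $\tO(Wu^{-1/2})\leq Wu^{-1/3}$.
\end{proof}

We now turn to the two theorems.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Set $K=\lceil16n^2/\epsilon\rceil$, $\gamma=\epsilon/(4\sqrt n)$ and $v=3n/\lambda_n$. Let $A_0$ be a sufficiently large fixed power of $2nm/(\epsilon\lambda_n)$. All sums over $i$ in this proof are over followers. Let $A_t$ be the largest age of a follower, and let
\[
Z_t=\Bigl(\sum_i\lambda_i(T^i_t)^2\Bigr)^{1/2},\qquad\text{so that}\qquad\sqrt{\lambda_n}\,A_t\leq Z_t\leq\sqrt n\,A_t.
\]
Call a time $t$ \emph{high} if $A_t>\max\{A_0,KD_t\}$.

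\headder{Negative Drift at High Times.}
Condition on $\mathcal{F}_t$ at a high time, and write $A=A_t$ and $W=W(A)$. Over the next $W$ steps, let $X_i$ be the sum of the $x^i_{t'}$, and let $Y_i$ be the advance of $\tau^i$. Each success reveals a fresh gap, so $\E Y_i=\E X_i/\lambda_i$. Since $Y_i$ is at most a sum of $W$ gaps, $\E Y_i^2\leq2W^2/\lambda_i^2$, and so $\sum_i\lambda_i\E(W-Y_i)^2\leq vW^2$.

Let $S_h$ be the set of followers older than $h$. Then
\[
\sum_iT^i_t(\lambda_iW-\E X_i)=\int_0^A\bigl(\lambda(S_h)W-\E X(S_h)\bigr)\,dh.
\]
Suppose that $h\geq A/K$ and that no follower has age in $(h,h+A/K)$. Since $D_t\leq A/K$, the set $S_h$ satisfies (\ref{eq:separated}). By Lemma \ref{lem:key} and feasibility, the integrand is then at most $-(\epsilon-A^{-1/36})W\leq-3\epsilon W/4$. The other values of $h$ have measure at most $(n+1)A/K$, and there the integrand is at most $nW$. So the integral is at most
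\[
-\tfrac34\epsilon WA+(n+1)^2WA/K\leq-\tfrac12\epsilon WA.
\]
Since $T^i_{t+W}\leq|T^i_t+W-Y_i|$, we obtain
\[
\E Z_{t+W}^2\leq Z_t^2-\epsilon WA+vW^2\leq Z_t^2-\tfrac12\epsilon WA.
\]
Put $I=Z_{t+W}-Z_t$. We claim that
\begin{equation}\label{eq:drift}
\E I\leq-\gamma W,\qquad I\leq\sqrt n\,W,\qquad\E I^2\leq vW^2.
\end{equation}
The first bound follows from Jensen's inequality, as $\E I\leq-\epsilon WA/(4Z_t)$. The other two follow from the triangle inequality, because each age rises by at most $W$ and changes by at most $|W-Y_i|$.

\headder{Long Runs of High Times Are Rare.}
Fix $t_1$ and $\ell$. Let $\mathcal{E}(t_1,\ell)$ be the event that $Z_{t_1}\leq\gamma\ell/4$ and that the times $t_1,\ldots,t_1+\ell-1$ are all high. Condition on a history with $Z_{t_1}\leq\gamma\ell/4$. Define $t_{b+1}=t_b+W(A_{t_b})$, stopping as soon as $t_b$ is not high or $t_b\geq t_1+\ell$. Before the stop, $A_{t_b}\leq2\ell/\lambda_n$, so each window has length at most $w=3\ell^{23/24}/\lambda_n$.

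Let $\theta=\gamma/(6vw)$, and for one window put $J=I+\gamma W/2$. By (\ref{eq:drift}), we have $\theta J\leq1$, $\E J\leq-\gamma W/2$ and $\E J^2\leq3vW^2$. Since $e^z\leq1+z+z^2$ for $z\leq1$,
\[
\E e^{\theta J}\leq1-\theta\gamma W/2+3\theta^2vW^2\leq1.
\]
Hence the stopped sequence $\exp\bigl(\theta Z_{t_b}+\theta\gamma(t_b-t_1)/2\bigr)$ is a supermartingale. It starts at no more than $e^{\theta\gamma\ell/4}$, and on $\mathcal{E}(t_1,\ell)$ it ends at no less than $e^{\theta\gamma\ell/2}$. For $c$ large enough and all $\ell\geq P/3$, it follows that
\begin{equation}\label{eq:run}
\Pr(\mathcal{E}(t_1,\ell))\leq\exp\Bigl(-\frac{\gamma^2\lambda_n\ell^{1/24}}{72v}\Bigr)\leq\exp(-\ell^{1/25}).
\end{equation}

\headder{Bounding the Tail.}
Take $c$ large enough that also $P\geq32\sqrt n\,(K+A_0+1)/\gamma$. Suppose that $\max_iT^i_t>B$ and that none of the events in the sum in (\ref{eq:tail}) occurs. Then $A_t>B$. Let $t-\ell$ be the last time up to $t$ that is not high; it exists because time $0$ is not high. Then $A_{t-\ell}\leq A_0+K(B+\ell)/P$, and so
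\[
B<A_t\leq A_0+K(B+\ell)/P+\ell\leq B/2+5\ell/4.
\]
Thus $\ell>B/3$. This gives $Z_{t-\ell+1}\leq\sqrt n\,(A_0+1+4K\ell/P)\leq\gamma\ell/4$, so $\mathcal{E}(t-\ell+1,\ell)$ occurs. Summing (\ref{eq:run}) over $\ell>B/3$ gives at most $\exp(-B^{1/30})$, again for $c$ large enough. This proves (\ref{eq:tail}).

Without deviators, the sum in (\ref{eq:tail}) vanishes. If all moments of $D_t$ are bounded, Markov's inequality makes that sum $O(B^{1-p})$ for every $p>1$, uniformly in $t$. In either case every moment of the largest age is bounded uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equilibrium}]
Fix an integer $K$ and a nonempty set $S$ of followers. For each large $N$, cover $[0,N)$ by consecutive windows of length $W(N)$. Add up $f(|S|)-x_t(S)$ over those windows at whose start (\ref{eq:separated}) holds with $A=N$. Each window contributes an amount in $[0,nW(N)]$, with conditional mean at most $N^{-1/36}W(N)$ by Lemma \ref{lem:key}. By the Azuma--Hoeffding inequality, the total exceeds $2N^{35/36}+N^{0.99}$ with probability at most $\exp(-\Omega(N^{0.02}))$. By the Borel--Cantelli lemma, almost surely this total is $o(N)$ for every $K$ and $S$. Fix a sample path on which this and (\ref{eq:lln}) hold.

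\headder{Fluid Limits.}
The functions $\alpha\mapsto N^{-1}\sum_{t<\alpha N}x^i_t$ on $[0,1]$ are $1$-Lipschitz up to an error of $1/N$. So every sequence $N\to\infty$ has a subsequence along which they all converge uniformly to Lipschitz functions. Let $x_i(\alpha)$ be the derivatives of the limits. By (\ref{eq:lln}), $T^i_{\lfloor\alpha N\rfloor}/N$ converges uniformly to a function $y_i(\alpha)$ with $y_i(0)=0$ and $\lambda_iy_i'=\lambda_i-x_i$ almost everywhere. Also $y_i(\alpha)\leq\rho\alpha$ for every deviator $i$.

Let $\alpha\in(0,1)$ be a point where all the derivatives exist. Then $x(S)\leq f(|S|)$ for every $S$. We claim that for $h>\rho\alpha$, the set $U_h=\{i:y_i(\alpha)>h\}$ satisfies
\begin{equation}\label{eq:tight}
x(U_h)=f(|U_h|).
\end{equation}
We may assume that $U_h$ is nonempty. It contains only followers. By continuity, there is a $K$ such that, on an interval around $\alpha$, each $y_i$ with $i\in U_h$ is at least $2/K$ and exceeds each $y_{i'}$ with $i'\notin U_h$ by at least $2/K$. For large $N$ in the subsequence, (\ref{eq:separated}) then holds throughout the corresponding range of times. The service that $U_h$ loses in this range is $o(N)$, which gives (\ref{eq:tight}).

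\headder{Comparison with the Fair Rates.}
For $h>\rho\alpha$, let $V_h=\{i:r^*_i\alpha>h\}$. Write $U=U_h$ and $V=V_h$. We use (\ref{eq:tight}), then the concavity of $f$, then Lemma \ref{lem:fair}:
\begin{equation}\label{eq:submod}
x(U\setminus V)\geq f(|U|)-f(|U\cap V|)\geq f(|U\cup V|)-f(|V|)\geq x^*(U\setminus V).
\end{equation}
Let $e_i(\alpha)=\max\bigl\{0,\,y_i(\alpha)-\alpha\max\{r^*_i,\rho\}\bigr\}$. This is exactly the measure of the set of $h>\rho\alpha$ for which $i\in U_h\setminus V_h$. Integrating (\ref{eq:submod}) over $h$ thus gives $\sum_ie_i(x_i-x^*_i)\geq0$. Consequently, for almost every $\alpha$,
\[
\frac{d}{d\alpha}\,\frac12\sum_i\lambda_ie_i^2=\sum_i\lambda_ie_i\bigl(y_i'-\max\{r^*_i,\rho\}\bigr)\leq\sum_ie_i(x^*_i-x_i)\leq0.
\]
Since $e_i(0)=0$, every $e_i$ vanishes identically. So $y_i(1)\leq\max\{r^*_i,\rho\}$ in every subsequential limit, which is part 2.

Finally, let $V=\{i:r^*_i>\rho\}$. By Lemma \ref{lem:fair},
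\[
\sum_{i\in V}\lambda_iy_i(1)\geq\lambda(V)-f(|V|)=\sum_{i\in V}\lambda_ir^*_i.
\]
We have just shown that $y_i(1)\leq r^*_i$ on $V$, so equality holds for each $i\in V$. As this is true in every subsequential limit, $T^i_t/t\to r^*_i>\rho$ for all $i\in V$. Hence $V$ contains no deviator, which is part 3. When there are no deviators, $\rho=0$, and this convergence together with part 2 gives part 1.
\end{proof}

\begin{remark}
By Theorems \ref{thm:regret} and \ref{thm:stable}, followers must have linear regret in some systems. Yet by Theorem \ref{thm:equilibrium}, none of them could have obtained a better aging rate. A follower who could win at a faster server takes some time to find this out, and regret charges her for every step of the delay. Her priority grows in the meantime, however, and she recovers the service later. Regret misses this because its benchmark is evaluated on the realized priorities.
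\end{remark}

\section{Discussion and Open Problems}
In the model of \cite{GT20}, neither selfishness nor the lack of coordination forces any loss of capacity. Oldest-first service is enough to make an optimal outcome both learnable and self-enforcing, provided that the queues are willing to have regret.

Several questions remain. The polynomial in Theorem \ref{thm:stable} has a very large degree, and we have not tried to reduce it. Can an uncoordinated rule match the $1/\epsilon$ dependence of centralized scheduling? Our equilibrium statement concerns aging rates, the cost used in \cite{GT21}. A deviator in a feasible system may still be able to shorten her bounded waiting time, and an analogous theorem for mean delay would be interesting. Theorem \ref{thm:regret} gives only a very small gap, and we do not know the slack that the best no-regret profile needs in the worst case.

Finally, our proofs use the fact that a set of $k$ queues can obtain at most $f(k)$, and that these constraints describe the capacity region. When service rates depend on the queue, an older queue must sometimes make way for a younger one whom she cannot detect. We do not know whether full capacity is compatible with equilibrium in that setting.

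\section{Appendix}
\subsection{Proofs for Section 2}

\subsubsection{Fair Aging Rates}
\begin{proof}[Proof of Lemma \ref{lem:fair}]
Because $k_b$ is the largest minimizer, $\sigma_1<\sigma_2<\cdots$. Put $\bar x_i=\lambda_i\sigma_b$ for $k_{b-1}<i\leq k_b$. By the choice of $\sigma_b$, we have $\bar x([k])\leq f(k)$ for every $k$, with equality when $k=k_b$.

The sequence $\bar x_i$ is nonincreasing. Within a block, this holds because the $\lambda_i$ are nonincreasing. Between blocks, equality at $k_b$ and the inequalities at $k_b-1$ and $k_b+1$ give
\[
\bar x_{k_b}\geq\mu_{k_b}\geq\mu_{k_b+1}\geq\bar x_{k_b+1}.
\]
Since $x^*_i=\min\{\lambda_i,\bar x_i\}$, it follows that $x^*(S)\leq\bar x([|S|])\leq f(|S|)$.

The set $V$ is a union of initial blocks with $\sigma_b<1$, on which $x^*=\bar x$. Hence $x^*(V)=f(|V|)$. By (\ref{eq:lln}), under any policy,
\[
\sum_{i\in V}\lambda_iT^i_t/t\geq\lambda(V)-f(|V|)-o(1)=\sum_{i\in V}\lambda_ir^*_i-o(1),
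\]
which gives the last statement.
\end{proof}

\subsubsection{Impossibility for No-Regret Strategies}
\begin{proof}[Proof of Theorem \ref{thm:regret}]
Let $\nu=10^{-4}$, $\bm{\mu}=(1,\nu)$ and $\lambda_1=\lambda_2=\lambda=(1+\nu-\nu^2)/2$. The system is feasible, and $0.5<\lambda<0.51$. Call a step \emph{split} if each server receives exactly one packet. Call it \emph{sorted} if it is split and the packet at the fast server is at least as old as the other. Among the first $N$ steps, let $b$ be the expected number that are not sorted. Write $Q_N=Q^1_N+Q^2_N$.

\headder{Most Steps Must Be Sorted.}
In expectation, a split step clears $1+\nu$ packets and any other step clears at most one. The expected number of packets cleared is $(1+\nu-\nu^2)N-\E Q_N$. So the expected number of steps that are not split is at most $\nu N+\E Q_N/\nu$.

In a step that is split but not sorted, the queue at the slow server would have cleared a packet at the fast one. The two regrets therefore add up to at least the number of such steps minus the number of packets cleared by the slow server. So the expected number of such steps is at most $\nu N+o(N)$. Altogether,
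\begin{equation}\label{eq:bupper}
b\leq2\nu N+\E Q_N/\nu+o(N).
\end{equation}

\headder{Many Steps Cannot Be Sorted.}
Let $M_t=|\tau^1_t-\tau^2_t|$. In any step, its expected increase is at most $2/\lambda\leq4$. In a sorted step, the older timestamp advances by $G\sim\text{Geom}(\lambda)$, and the other advances by $\nu/\lambda$ in expectation. For an integer $M\geq0$,
\[
\E|M-G|=M-\bigl(1-2(1-\lambda)^M\bigr)/\lambda.
\]
So in a sorted step with $M_t\geq3$, the expected change is at most $-1$. Since $M_N\geq0$ and $\E M_0<\infty$, at least $N/5-O(1)$ steps are not of this kind, in expectation. The expected number of sorted steps with $M_t\leq2$ is therefore at least $N/5-b-O(1)$.

Consider such a step $t$. With probability at least $(1-\nu)\lambda(1-\lambda)^3\geq1/20$, the slow server fails and the gap revealed at the fast server is $M_t+2$. Then $M_{t+1}=2$. Suppose that step $t+1$ is sorted as well. Let $G$ be the gap revealed at the fast server in that step, and let $i$ be the queue at the slow server. With probability $1-\nu$ she fails. Given this, her action at step $t+2$ is independent of $G$, which she does not observe.
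\begin{itemize}
\item If she sends to the fast server and $G=1$, she is strictly younger, so step $t+2$ is not sorted.
\item If she does not send there and $G\geq3$, she is strictly older, so again step $t+2$ is not sorted.
\end{itemize}
Thus step $t+2$ fails to be sorted with conditional probability at least $(1-\nu)\min\{\lambda,(1-\lambda)^2\}\geq1/5$.

In summary, each sorted step with $M_t\leq2$ is followed within two steps by one that is not sorted, with probability at least $1/100$. Each of the latter is counted at most twice. Hence $2b\geq(N/5-b)/100-O(1)$, that is, $b\geq N/1005-O(1)$. Combining this with (\ref{eq:bupper}) gives
\[
\E Q_N\geq\nu\,(1/1005-2\nu)\,N-o(N)=\Omega(N).\qedhere
\]
\end{proof}

\end{document}
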